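# Self-dual interval orders, pattern-avoiding involutions, and a conjecture of Jelínek

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jelínek enumerated general and self-dual interval orders by size, magnitude, and the numbers of minimal, maximal and isolated elements. We extend both formulas so that they also record the numbers of nonzero diagonal cells and of north-east extreme cells of the Fishburn matrix. We then prove Jelínek's 2015 conjecture that there is a bijection from permutations avoiding a certain bivincular pattern to Fishburn matrices which preserves four statistics and turns inversion into duality. In particular, self-dual interval orders are equinumerous with the involutions avoiding that pattern.

## 1. Introduction and results

### Matrices

A *Fishburn matrix* is a nonempty upper-triangular matrix of nonnegative integers with no zero row or column. Its *size* is the sum of its entries. It is *primitive* if all entries are 0 or 1.

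Taking $M_{ij}$ copies of the interval $[i,j]$ gives a bijection from Fishburn matrices to unlabeled interval orders (see [1]). The dimension corresponds to the magnitude. Poset duality corresponds to the reflection $M\mapsto M^*$ in the antidiagonal, and $M$ is *self-dual* if $M=M^*$.

We use the following statistics.

- $\operatorname{row}(M)$ and $\operatorname{col}(M)$ are the sums of the first row and of the last column. They count the minimal and the maximal elements.
- The *corner* is the top right cell. Its entry counts the isolated elements.
- $\operatorname{tr}(M)$ is the number of nonzero cells on the main diagonal.
- $\operatorname{ne}(M)$ is the number of *extreme* cells, that is, nonzero cells with no other nonzero cell weakly to their north-east. These are the inclusion-maximal intervals.

We treat two cases in parallel. In each, $\operatorname{wt}(M)$ is the product of the following cell variables, each raised to the entry of its cell.

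- **Case G (all Fishburn matrices).** The corner has variable $x$. The other cells of the first row have $y$, the other cells of the last column have $v$, and the remaining cells have $w$.
- **Case S (self-dual Fishburn matrices).** Only cells on or below the antidiagonal are weighted. The corner has $x$. The other antidiagonal cells have $z$, the other cells of the last column have $v$, and the remaining cells have $w$.

In both cases put
$$
\mathcal F=\sum_{M\text{ primitive}}t^{\dim M}\alpha^{\operatorname{tr}(M)}\beta^{\operatorname{ne}(M)}\operatorname{wt}(M).
$$
Replacing each cell variable $\xi$ by $\xi/(1-\xi)$ removes the restriction to primitive matrices.

### Permutations

Let $\mathrm{Av}_n$ be the set of permutations $\pi$ of $[n]$ for which there are no indices $i$ and $j>i+1$ with
$$\pi_j=\pi_i+1<\pi_{i+1}.$$
We call them *avoiders*. They are closed under inversion and equinumerous with the Fishburn matrices of size $n$ [8]. We write LRmax, LRmin, RLmax, RLmin for the numbers of left-to-right and right-to-left maxima and minima.

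### Previous results

Jelínek [1, Theorems 2.1 and 3.1] determined $\mathcal F$ at $\alpha=\beta=1$ in both cases. He also related self-dual matrices to *row-Fishburn matrices*, the upper-triangular nonnegative integer matrices with no zero row [1, Theorem 4.1]. Yan and Xu [7] made this relation bijective.

Hwang and Jin [4] added the main diagonal to the general formula, and found its limit law for general and for self-dual matrices. Jelínek [2] used generating functions to show that ne and row have a symmetric joint distribution. Fu, Jin, Lin, Yan and Zhou [5] and Jin and Schlosser [6] obtained multivariate formulas for ascent sequences, whose statistics include counterparts of dim, row and ne. To my knowledge, no formula was known for the joint distribution of row, col, tr and ne, and none for ne on self-dual matrices.

Jelínek [2, Conjecture 4.1] conjectured that there is a bijection with properties (i) and (ii) of Theorem 2 below. Chen, Yan and Zhou [3] constructed a bijection satisfying (i), and showed that it fails (ii). I know of no later progress on (ii).

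### New results

Define parameters by the following table.

| Case | $\tau$ | $a$ | $b$ | $\lambda$ | $\gamma(v)$ | $\rho(v)$ |
|---|---|---|---|---|---|---|
| G | $t$ | $\alpha$ | $\beta$ | $t^2\alpha^2\beta^2y$ | $1$ | $y$ |
| S | $t^2$ | $\alpha^2$ | $\beta^2$ | $t^2\alpha^2\beta^2$ | $1+t(v+\alpha vz+\alpha\beta z)$ | $v+vz+\beta z$ |

A superscript $\circ$ means that $\beta$ is set to 1. Put
$$
v_n=(1+v)(1+w)^n-1,\qquad A(v)=v+aw(1+v),\qquad B(v)=v+vw+bw,
$$
and
$$
\begin{aligned}
J(v)&=\sum_{n\ge0}\frac{\tau^n\gamma^\circ(v_n)}{1+\tau v_n}\prod_{i=0}^{n-1}\frac{(1+\rho^\circ(v_i))A(v_i)}{1+\tau v_i},\\
P_n(v)&=\frac{\tau^n}{1+\tau v_n}\prod_{i=0}^{n-1}\frac{A(v_i)B(v_i)}{v_{i+1}(1+\tau v_i)},\\
E(v)&=\sum_{n\ge0}P_n(v)\bigl(\gamma(v_n)+\tau\rho(v_n)A(v_n)J(v_{n+1})\bigr),\\
D(v)&=\tau(a-1)(b-1)w\sum_{n\ge0}P_n(v)\frac{v_n}{v_{n+1}}.
\end{aligned}
$$
These are power series in $t$. The denominators of their coefficients are products of $v_1,v_2,\dots$, so we may set $v=0$.

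**Theorem 1.** *For both general and self-dual interval orders,*
$$
\mathcal F=\lambda v\left(E(v)+\frac{D(v)E(0)}{1-D(0)}\right)+\beta x\bigl(t\alpha+\lambda^\circ vJ(v)\bigr).
$$

At $\alpha=\beta=1$, this is the series $G$ of [1, Theorem 2.1] in case G. In case S it is $(1+x)S^+-t$, where $S^+$ is the series of [1, Theorem 3.1].

A *run* of a permutation is a maximal factor of the form $j,j+1,\dots,j+r-1$. The *skew sum* $\pi\ominus\sigma$ places $\pi$ above and to the left of $\sigma$.

**Theorem 2.** *There is a size-preserving bijection $\varphi$ from nonempty avoiders to Fishburn matrices with the following properties, where $M=\varphi(\pi)$.*

- (i) $(\operatorname{LRmax},\operatorname{RLmin},\operatorname{RLmax},\operatorname{LRmin})(\pi)=(\operatorname{row},\operatorname{col},\operatorname{ne},\operatorname{tr})(M)$.
- (ii) $\varphi(\pi^{-1})=M^*$.
- (iii) *If $\pi$ is an involution, its number of fixed points is the antidiagonal sum of $M$.*
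- (iv) *The multiset of run lengths of $\pi$ is the multiset of nonzero entries of $M$.*
- (v) $\varphi(\pi\ominus\sigma)=\operatorname{diag}(\varphi(\pi),\varphi(\sigma))$.

Thus Jelínek's conjecture holds, with three additional properties. The conjecture asks for existence, and our proof establishes existence by counting. It does not give a direct algorithm for $\varphi$.

**Corollary 3.** *The involutions in $\mathrm{Av}_n$ are equinumerous with the self-dual interval orders on $n$ elements. Moreover, for all $n,c,d\ge1$, the following sets have the same cardinality:*

- *fixed-point-free involutions in $\mathrm{Av}_{2n}$ with $\operatorname{RLmin}=c$ and $\operatorname{LRmin}=2d$;*
- *self-dual Fishburn matrices of size $2n$ with zero antidiagonal, $\operatorname{col}=c$ and $\operatorname{tr}=2d$;*
- *row-Fishburn matrices of size $n$ with $\operatorname{col}=c$ and $\operatorname{tr}=d$.*

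**Method.** Section 2 refines the matrix recursion of Haxell, McDonald and Thomason [12] and Jelínek [1]. Section 3 turns avoiders into signed paths. It uses inclusion–exclusion in the spirit of Eriksen and Sjöstrand [9] and Hannah [10], and an encoding related to Levande's diagrams [11] and to the classical path encoding of involutions [13]. The main step is Section 4. There we show that removing the bottom level of these paths reproduces the functional equation for matrices.

## 2. Counting matrices

### Proof of Theorem 1

In dimension $m\ge2$, the cells $(1,1)$ and $(m,m)$ are nonzero, so the corner entry may be changed freely. A nonzero corner forces $\operatorname{ne}=1$ and does not affect tr. Hence
$$
\mathcal F=\Phi+\beta x(t\alpha+\Phi^\circ),\tag{1}
$$
where $\Phi=\mathcal F|_{x=0}$. Write $\Phi=\lambda vK(v)$ and $u=v+w+vw$. We claim that
$$
\begin{aligned}
(1+\tau v)K(v)={}&\gamma(v)+\tau\frac{A(v)B(v)}{u}K(u)\\
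&+\tau(a-1)(b-1)\frac{vw}{u}K(0)+\tau\rho(v)A(v)K^\circ(u).
\end{aligned}\tag{2}
$$

**Case G.** Extend a primitive $m\times m$ Fishburn matrix $M$ by one row and one column, with a 1 in cell $(m+1,m+1)$. Each 1 in a cell $(i,m)$ either *stays*, *moves* to $(i,m+1)$, or *doubles* to occupy both cells. The result is a Fishburn matrix unless all these ones move. Every primitive Fishburn matrix of dimension $m+1$ arises exactly once: to recover $M$, merge the last two columns by logical "or" and delete the last row.

We count the extensions with zero corner. Suppose first that $M$ has zero corner and $c$ ones in its last column. The new diagonal cell and the increase in dimension contribute $\tau av$. The three options for a 1 have weights $w,v,vw$, with sum $u$. Two of the ones also affect the new statistics.

- If the bottom 1 moves, a nonzero diagonal cell is lost. Its factor is therefore $w+v/a+vw=A/a$.
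- If the top 1 stays, it remains extreme, and the top 1 of the new last column is an additional extreme cell. Otherwise ne is unchanged. Its factor is therefore $bw+v+vw=B$.

For $c=1$, both rules apply to the same cell. After subtracting the forbidden extension, $v^c$ is replaced by
$$
\tau v\,(ABu^{c-2}-v^c)\quad(c\ge2),\qquad
\tau v\,\bigl((abw+v+avw)-v\bigr)\quad(c=1).
$$
Expansion shows that $u(abw+v+avw)=AB+(a-1)(b-1)vw$. So these extensions contribute
$$
\lambda v\tau\left(\frac{AB}{u}K(u)+(a-1)(b-1)\frac{vw}{u}K(0)-vK(v)\right)\tag{3}
$$
to $\Phi$.

Now suppose that $m\ge2$ and the corner entry of $M$ is 1. That 1 must stay, and it gets weight $y$. The other ones are unrestricted, and the extension has $\operatorname{ne}=2$. Erasing the corner of $M$ gives an arbitrary primitive matrix with zero corner. The contribution is therefore
$$
\lambda v\tau\rho(v)A(v)K^\circ(u).\tag{4}
$$
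Finally, $m=1$ contributes $\lambda v$. Adding the three contributions gives (2).

**Case S.** Let $m\ge2$, and index the rows and columns of a matrix $M'$ of dimension $m+2$ by $0,\dots,m+1$. Each primitive self-dual $M'$ with zero corner arises from a unique primitive self-dual $m\times m$ matrix $M$ with zero corner, as follows. Apply the stay/move/double operation to the last column of $M$, and its mirror image to the first row. Then choose two bits:
$$
\varepsilon=M'_{1,m}\ \ (\text{variable }z),\qquad
\delta=M'_{1,m+1}=M'_{0,m}\ \ (\text{variable }v).
$$
The only forbidden choice is that all ones move and $\varepsilon=\delta=0$. To recover $M$, merge the last two columns and the first two rows, delete the last row and the first column, and erase the corner.

If $\varepsilon=\delta=0$, each change in dim, tr and ne described in case G occurs twice. This gives (3) with the parameters of case S.

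If $\delta=1$, the extreme cells are $(0,m)$ and $(1,m+1)$. If $\delta=0$ and $\varepsilon=1$, there are three extreme cells: $(1,m)$, one in row 0, and one in column $m+1$. Together these choices have weight $\beta^2v(1+z)+\beta^3z=\beta^2\rho(v)$, and they give (4).

Dimension 2 contributes $\lambda v$. Dimension 3 contributes $\lambda vt(v+\alpha vz+\alpha\beta z)$. This proves (2) in case S.

**Solving the equation.** The substitution $v\mapsto u$ sends $v_n$ to $v_{n+1}$. At $\beta=1$, equation (2) reads
$$(1+\tau v)K^\circ(v)=\gamma^\circ(v)+\tau(1+\rho^\circ(v))A(v)K^\circ(u).$$
Iteration gives $K^\circ=J$, because each remainder gains a factor $\tau$. Iterating (2) in the same way gives
$$K(v)=E(v)+D(v)K(0).$$
Since $t$ divides $D$, setting $v=0$ gives $K(0)=E(0)/(1-D(0))$. Now (1) proves the theorem. ∎

### The equation for arbitrary entries

Let $F(v)$ be the sum of $\alpha^{\operatorname{tr}}\beta^{\operatorname{ne}}\operatorname{wt}$ over all matrices with zero corner, primitive or not, in the case under consideration. Put
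$$
\tilde u=v+w-vw,\qquad \tilde A=v+aw-vw,\qquad \tilde B=v+bw-bvw,
$$
and
$$
\begin{array}{lll}
\text{G:}& R=\dfrac y{1-y},& C=\alpha^2\beta^2R,\\[3mm]
\text{S:}& R=\dfrac{v+\beta z(1-v)}{(1-v)(1-z)},\qquad& C=\alpha^2\beta^2\left(\dfrac1{1-v}+\alpha z(\beta+R)\right).
\end{array}
$$

**Lemma 4.** *Among the power series in the cell variables that have coefficients in $\mathbb Z[\alpha,\beta]$ and are divisible by $v$, the series $F$ is the unique solution of*
$$
F(v)=v\left(C+\frac{\tilde A\tilde B}{\tilde u^2}F(\tilde u)+(a-1)(b-1)\frac{vw}{\tilde u}F'(0)+\beta^2R\frac{\tilde A}{\tilde u}F^\circ(\tilde u)\right).\tag{5}
$$

*Proof.* Set $t=1$ in (2), multiply by $\lambda v/(1+v)$, and replace each cell variable $\xi$ by $\xi/(1-\xi)$. Then $u,A,B,vw$ become $\tilde u,\tilde A,\tilde B,vw$, each divided by $1-\tilde u$. Also $\rho$ becomes $R$ and $\lambda\gamma$ becomes $C$. This gives (5).

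We have
$$
\tilde A\tilde B+(a-1)(b-1)vw=\tilde u\,(v+abw-bvw).
$$
So the right side of (5) consists of $vC$, the image of $F$ under
$$
v^c\mapsto v\tilde A\tilde B\tilde u^{c-2}\quad(c\ge2),\qquad v\mapsto v(v+abw-bvw),\tag{6}
$$
and the image of $F^\circ$ under
$$
v^c\mapsto\beta^2vR\tilde A\tilde u^{c-1}\quad(c\ge1).\tag{7}
$$
Both maps raise the total degree in the cell variables. Hence (5) determines its solution degree by degree. ∎

## 3. From permutations to signed paths

Draw $\pi$ as the set of points $(i,\pi_i)$ in Cartesian coordinates. Give it the weight $\alpha^{\operatorname{LRmin}}\beta^{\operatorname{RLmax}}$ times the product of the following point weights.

- **Case G (all permutations).** A point has weight $x$ if it is both an LR-maximum and an RL-minimum. It has weight $y$ if it is only the former, $v$ if it is only the latter, and $w$ otherwise.
- **Case S (involutions).** Only points on or below the diagonal are weighted. A diagonal point has weight $x$ if it is an RL-minimum, and $z$ otherwise. A point below the diagonal has weight $v$ if it is an RL-minimum, and $w$ otherwise.

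Sections 3 and 4 prove the following statement.

**Proposition 5.** *In each case, the total weight of the nonempty avoiders equals $\sum_M\alpha^{\operatorname{tr}(M)}\beta^{\operatorname{ne}(M)}\operatorname{wt}(M)$, summed over all matrices of that case.*

The *right neighbor* of a point is the point in the next column, and its *upper neighbor* is the point in the next row up. Call a point *bad* if both neighbors exist, both lie to its north-east, and they are distinct. The avoiders are exactly the permutations with no bad point.

### 3.1. Removing the variable $x$

Suppose an avoider has a point of weight $x$ that is not its last point. Both neighbors of this point lie to its north-east, so they coincide, and the common neighbor again has weight $x$. Hence the points of weight $x$ form a final segment of fixed points.

Appending a new largest entry at the end of a permutation creates no bad point and destroys none. It preserves the old point weights and makes $\operatorname{RLmax}=1$. It also preserves LRmin, unless the permutation was empty. So the total weight of the nonempty avoiders is
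$$
Q+\frac{\beta x}{1-x}(\alpha+Q^\circ),
$$
where $Q$ is the total weight of those with no point of weight $x$. By (1) and Lemma 4, it suffices to show that $Q$ satisfies (5). Note that $v$ divides $Q$, since the last point is an RL-minimum.

### 3.2. A sieve compatible with inversion

A *diagram* of order $k$ is a set $N\subseteq[k]^2$ that meets every row and column, and in which a point is highest in its column if and only if it is rightmost in its row. Such points are called *pivots*. They form a permutation $\sigma$. The diagrams with pivots $\sigma$ are exactly the supersets of $\sigma$ whose points $(i,r)$ all satisfy
$$
r\le\sigma_i\quad\text{and}\quad i\le\sigma^{-1}_r.\tag{8}
$$

Define a permutation $\operatorname{std}(N)$ by ordering the points $(i,r)$ lexicographically by $(i,r)$ to get their positions, and by $(r,i)$ to get their values.

**Lemma 6.** *The map $N\mapsto(\operatorname{std}(N),\{\text{non-pivots}\})$ is a bijection from diagrams to pairs $(\pi,T)$ in which $T$ is a set of bad points of $\pi$. It commutes with reflection in the diagonal.*

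*Proof.* Let $p$ be a non-pivot. Its right neighbor in $\operatorname{std}(N)$ is the next point up in its column of $N$. Its upper neighbor is the next point to the right in its row. These are distinct and lie to its north-east in $\operatorname{std}(N)$, so $p$ is bad.

Conversely, given $(\pi,T)$, merge the column of each $p\in T$ with the next column, and its row with the next row. Each merged row or column contains an increasing sequence, whose last point is its only point outside $T$.

We check that no two points land in the same cell. Suppose $p$ and a later point $q$ do. Then $p\in T$. The right neighbor $p'$ of $p$ has value above that of $p$ and at most that of $q$, so it lies in their merged row. That row is increasing and $p'$ immediately follows $p$ in position, so $p'$ is also the upper neighbor of $p$. This contradicts the badness of $p$.

Merging therefore produces a diagram. The two constructions are mutually inverse, and they treat the two coordinates symmetrically. ∎

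Give $N$ the weight of $\operatorname{std}(N)$, with the weight of each weighted non-pivot negated. By inclusion–exclusion, $Q$ is the total weight of the nonempty diagrams with no $x$-point. In case S we sum over symmetric diagrams. There the inclusion–exclusion is over reflection orbits of bad points, and each orbit contains exactly one weighted point.

A point lies north-east of another in $\operatorname{std}(N)$ exactly when it is larger in the product order on $N$. Consequently:

- LR-minima and RL-maxima are the minimal and the maximal points of $N$;
- LR-maxima are the points of $N$ with no point strictly to the north-west;
- RL-minima are the points of $N$ with no point strictly to the south-east.

### 3.3. Encoding diagrams as paths

Scan the columns from left to right. A row is *available* at column $i$ if its pivot is in column $i$ or later. Label the available rows $1,2,\dots$ from the bottom. Step $i$ of the path carries the set $X_i$ of labels of the weighted points in column $i$.

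**Case G.** The set $X_i$ is any nonempty subset of $[k+1-i]$, and its maximum is the pivot. Define the height after step $i$ by $h_i=\max(\sigma_1,\dots,\sigma_i)-i$, with $h_0=0$. This counts the remaining available rows that lie below a pivot already scanned. Hence
$$
h_i=\max(h_{i-1},\max X_i)-1,\qquad h_k=0.
$$
Conversely, take nonempty finite sets $X_1,\dots,X_k$ of positive integers for which this recursion ends at $h_k=0$. Heights fall by at most one per step, so $\max X_i\le h_i+1\le k+1-i$. Every such sequence therefore encodes a diagram.

**Case S.** Define the height $h$ before step $i$ as the number of available rows $r<i$. The diagonal cell, when available, has label $h+1$. There are three kinds of steps.

- An *up* step ($\sigma_i>i$) goes to height $h+1$. It carries any subset of $[h+1]$ and has no pivot.
- A *level* step ($\sigma_i=i$) stays at height $h$. It carries a subset of $[h+1]$ containing the pivot $h+1$.
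- A *down* step ($\sigma_i<i$) goes to height $h-1$. It carries a nonempty subset of $[h]$, whose maximum is the pivot.

Any such path from 0 to 0 determines an involution $\sigma$, by matching each down step with the unmatched earlier up step selected by its pivot. By (8), it determines a unique symmetric diagram.

**Point weights.** In both cases, a point is an RL-minimum exactly when its label is 1. Indeed, an unavailable row has no later points, while a lower available row has its pivot strictly to the right. In case G, a point in a step from height $h$ is an LR-maximum exactly when its label exceeds $h$.

Put $s=y$ in case G and $s=z$ in case S. Excluding $x$-points means that **steps from height 0 do not use label 1**. From now on, a *path* is a nonempty path from 0 to 0 obeying this rule. In a step from height $h$, label $j$ has weight
$$
v\ \ (j=1),\qquad w\ \ (2\le j\le h),\qquad s\ \ (j>h),
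$$
negated unless it is the pivot. Every step ending at height 0 starts at height 1 and carries $\{1\}$.

Call a step a *record* if its set is nonempty and its least label is smaller than all labels used earlier. Call a step from height $h$ *extreme* if it has a pivot with label at least $h$ and every later step lowers the height.

**Lemma 7.** *The factor $\alpha^{\operatorname{LRmin}}\beta^{\operatorname{RLmax}}$ is obtained by giving each record a factor $a$ and each extreme step a factor $b$, with two exceptions in case S. A record from height $h$ with set $\{h+1\}$ gets $\alpha$. An extreme level step gets $\beta$.*

*Proof.* Consider first a symmetric diagram. If a weighted point is larger in the product order than some point above the diagonal, it is also larger than the mirror image of that point. So minimality may be tested among weighted points only. Each minimal or maximal weighted point counts twice unless it is diagonal, which explains the exceptions.

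*Minimal points.* Consider a weighted point $(i,r)$. Let $\mu$ be the lowest row used by earlier steps, with $\mu=\infty$ if there is none. Every row below $\min(r,\mu)$ is available. Otherwise its pivot, or in case S possibly the mirror image of that pivot, would be an earlier weighted point below row $\mu$.

Thus the label of $(i,r)$ equals $r$ if $r<\mu$, and is at least $\mu$ otherwise. By induction, $\mu$ is also the least label used so far. So the minimal weighted points are the lowest points of the record steps.

*Maximal points.* These are the RL-maxima of $\sigma$. In case G, step $i$ gives one exactly when $\max X_i=k+1-i$. Since $\max X_i-1\le h_i\le k-i$, this means $\max X_i\ge h_{i-1}$ and $h_i=k-i$. That is the definition of an extreme step.

In case S, any later up or level step gives a larger value of $\sigma$. If all later steps are down steps, their pivots fill the remaining rows among those labeled $1,\dots,h$. None of them is higher than the current pivot exactly when its label is at least $h$. ∎

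## 4. The paths satisfy the matrix equation

### 4.1. Removing the bottom level

Call a step *high* if it starts at height at least 2. A *block* is a maximal sequence of consecutive steps that are not high. A path is *flat* if it never reaches height 2 or more.

A non-flat path has an initial block starting at height 0, possibly some middle blocks starting at height 1, and a final block from height 1 to height 0. Each non-final block ends with an *exit* step to height at least 2.

Reduce a non-flat path $H$ to a path $H'$ as follows.

1. In each high step, replace every label $j$ by $\max(j-1,1)$ and lower the heights by one. In case S, keep the type of the step.
2. Replace each non-final block by a single step from height 0. In case G it carries $\{j-1:j\in X,\ j\ge3\}$, where $X$ is the set of the exit. In case S it is the empty up step.
3. Delete the final block.

The step rules of Section 3.3 show that $H'$ is a path. For any path $H'$, its preimages are obtained by choosing independently a lift of each step from positive height, a block for each step from height 0, and a final block. We first sum over the lifts and the non-final blocks, ignoring $\alpha$ and $\beta$.

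**Lifts.** A step not using label 1 has a unique lift, of the same weight. A step using label 1 has three lifts, whose sets meet $\{1,2\}$ in $\{1\}$, $\{2\}$ and $\{1,2\}$. Whether or not the label is a pivot, these replace the factor $v$ by
$$
v,\qquad w,\qquad -vw,\tag{9}
$$
respectively. The sum is $\tilde u$.

**Non-final blocks.** Put $\theta=y$ in case G and $\theta=1$ in case S. The steps that can occur in a block are listed below. The weight of an exit is taken relative to the corresponding step of $H'$.

| Step | Choices | Total weight |
|---|---|---|
| $0\to1$ | $\{2\}$ in G; $\varnothing$ in S | $\theta$ |
| exit from 0 | label 2 optional in G; impossible in S | $1-\theta$ |
| $1\to0$ | $\{1\}$ | $v$ |
| $1\to1$ | $\{2\}$ or $\{1,2\}$ | $s(1-v)$ |
| exit from 1 | labels 1 and 2 optional | $(1-s)(1-v)$ |

Let $W_h$ be the total relative weight of the non-final blocks starting at height $h$. Then
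$$
W_0=\theta W_1+1-\theta,\qquad W_1=vW_0+s(1-v)W_1+(1-s)(1-v).
$$
This system has a unique power series solution, because $v\theta+s(1-v)$ has zero constant term. By inspection the solution is
$$
W_0=W_1=1.\tag{10}
$$

Now fix $H'$. Let $c\ge1$ be the number of its steps using label 1, so its weight contains the factor $v^c$. Let $f$ be the first of these steps, and let $\ell$ be the last step of $H'$. Then $f=\ell$ exactly when $c=1$.

### 4.2. The factor in $\beta$

**Short final block.** Suppose the final block is the single step $1\to0$. It has weight $v$ and is extreme. The step $\ell$ is extreme in $H'$, and its lift is extreme exactly when it contains label 2.

Any other step of $H'$ is extreme exactly when its counterpart in $H$, a lift or an exit, is extreme. Indeed, the condition that all later steps go down is preserved. The condition on the pivot can change only for a step from 1 to 0 in $H'$, and such a step, unless it is $\ell$, is followed by a rise. Steps inside a block that precede its exit are never extreme.

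Hence $H$ has the same $\beta$-factor as $H'$, multiplied by $b$ if the lift of $\ell$ contains label 2.

**Long final block.** Otherwise the final block is a nonempty sequence of *loops* at height 1, followed by the step $1\to0$. A loop is either a step $1\to1$, of total weight $s(1-v)$, or a pair $1\to0\to1$, of weight $v\theta$.

The penultimate step of $H$ does not go down, so only the last two steps can be extreme. In case G both are. In case S the last one is, and the penultimate one is extreme exactly when it is level. The total weight of long final blocks, including the entire $\beta$-factor of $H$, is therefore
$$
\beta^2v\,\frac{y}{1-y}\quad\text{in G},\qquad
\beta^2v\,\frac{v+\beta z(1-v)}{(1-v)(1-z)}\quad\text{in S}.
$$
In both cases this is $\beta^2vR$.

In particular, the $\beta$-factor never depends on the choice of the non-final blocks.

### 4.3. The factor in $\alpha$

Call the initial block *clean* if it uses neither label 1 nor label 2. There is exactly one clean choice, of relative weight 1. In case G it is an immediate exit without label 2. In case S it consists of two empty up steps. By (10), the unclean choices have total weight 0.

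**Unclean initial blocks cancel, even with $\alpha$ included.** Recall that label 1 always occurs eventually.

In case G, the first step of an unclean block has least label 2. So $H$ has exactly two records, and its $\alpha$-factor is $\alpha^2$.

In case S, the first step is empty and the second is not. If the second step carries $\{2\}$, the $\alpha$-factor of $H$ is $\alpha^3$. This step is either level or an exit, so these blocks have total weight $zW_1-z=0$. In all other unclean blocks the second step contains label 1, and the $\alpha$-factor is $\alpha^2$. By subtraction, these blocks also have total weight 0.

Thus, with all other choices fixed, the unclean initial blocks contribute nothing.

**Clean initial block.** The path $H'$ does not return to height 0 before step $f$. So before $f$, the nonempty steps of $H$ are those of $H'$ with every label raised by one. The records correspond, and in case S so do the diagonal labels.

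Both $f$ and its lift are records with factor $a$, and $H'$ has no later record. If the lift contains label 1, then $H$ has no later record either. Otherwise $H$ has exactly one, at the first occurrence of label 1, with factor $a$.

Hence $H$ has the same $\alpha$-factor as $H'$, multiplied by $a$ if the lift of $f$ omits label 1.

### 4.4. Summation

We may now restrict to the clean initial block. The middle blocks affect neither the $\alpha$-factor nor the $\beta$-factor, so each contributes 1 by (10).

Suppose the final block is short. For $c\ge2$, the weights (9) sum to $\tilde A$ at $f$, to $\tilde B$ at $\ell$, and to $\tilde u$ at each of the other $c-2$ steps. For $c=1$ they sum to $v+abw-bvw$. With the weight $v$ of the final block, this is the map (6) applied to $Q$.

Suppose the final block is long. The $\beta$-factor of $H'$ is discarded, the lifts contribute $\tilde A\tilde u^{c-1}$, and the final block contributes $\beta^2vR$. This is the map (7) applied to $Q^\circ$.

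It remains to count flat paths. Such a path consists of a step $0\to1$, a sequence of loops, and a step $1\to0$.

In case G it has two records and two extreme steps. The total weight is $\alpha^2\beta^2vy/(1-y)=vC$.

In case S, giving every flat path the $\alpha$-factor $\alpha^2$ would produce $\alpha^2\beta^2v(1+R)$. The paths whose second step is level with set $\{2\}$ account for $\alpha^2\beta^2vz(\beta+R)$ of this, and they need one more factor $\alpha$. Since $1+R-z(\beta+R)=1/(1-v)$, the total is
$$
\alpha^2\beta^2v\bigl(1+R+(\alpha-1)z(\beta+R)\bigr)=vC.
$$

So $Q$ satisfies (5), and Lemma 4 gives $Q=F$. This proves Proposition 5. ∎

## 5. The bijection

### Proof of Theorem 2

**Runs.** Call a permutation *primitive* if all its runs have length one. Every permutation is obtained uniquely from a primitive one by inflating its points into runs.

Inflation preserves avoidance and non-avoidance. Indeed, only the last point of a run can be bad, and it is bad exactly when the original point is. Inflation also preserves LRmin and RLmax, and each new point inherits the weight of the original point. The result is an involution exactly when the original is an involution and mirror points are inflated equally.

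So for avoiders, as for matrices, the full series comes from the primitive series by the invertible substitution $\xi\mapsto\xi/(1-\xi)$. By Proposition 5, the primitive series agree.

Now substitute $\xi\mapsto\sum_{r\ge1}e_r\xi^r$ instead, with new variables $e_r$. In case S use $\sum_{r\ge1}e_r^2\xi^r$ for $\xi=v,w$. This records the multiset of run lengths on one side and the multiset of nonzero entries on the other.

Define the *signature* of an avoider or a matrix to be this multiset together with the four statistics in (i). Call involutions and self-dual matrices *symmetric*, and let fix denote their number of fixed points or their antidiagonal sum, respectively. We have proved:

- (a) The signature is equidistributed on avoiders and on Fishburn matrices.
- (b) The pair (signature, fix) is equidistributed on the symmetric objects of the two families.

**Indecomposable objects.** A skew sum is an avoider exactly when its summands are, because a bad point and its two neighbors lie in the same summand. Skew sums and block-diagonal sums act on signatures by the same rule:

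- the first statistic in (i) comes from the first summand, and the second from the last summand;
- the other two statistics add, and the multisets are joined.

In both families, every object is uniquely a sum of indecomposable objects. Reflection reverses the order of the summands and reflects each one. So a symmetric object has summands
$$U_1,\dots,U_r,\ U_0,\ U_r^*,\dots,U_1^*,$$
where $U_1,\dots,U_r$ are arbitrary indecomposables and $U_0$ is a symmetric indecomposable or is absent. Its value of fix is that of $U_0$, or 0 if $U_0$ is absent. By induction on the size, subtracting the decomposable objects, (a) and (b) also hold for indecomposable objects.

**Choosing $\varphi$.** Use (b) to match the symmetric indecomposables, preserving signature and fix. By subtraction, the two families have equally many non-symmetric indecomposables of each signature. Reflection acts freely on these objects. On signatures, it only exchanges the first two statistics.

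For each signature whose first statistic is smaller than its second, choose any bijection, and extend it to the reflected signature by (ii). When the two statistics are equal, both sets split into equally many orbits of size two. Match these orbits, and choose either bijection between matched orbits.

This defines $\varphi$ on indecomposables with properties (i)–(iv). Extend it to all avoiders by (v). The rules above for sums show that (i)–(iv) remain true. ∎

### Proof of Corollary 3

The first assertion and the equality of the first two cardinalities follow from Theorem 2.

For the third set, put $t=\beta=1$ and $x=z=0$ in case S. Then $\gamma=1+\rho=1+v$, and $\mathcal F=\lambda^\circ vJ$ becomes
$$
\alpha^2v\sum_{n\ge0}\prod_{i=0}^{n-1}\Bigl((1+v)(1+\alpha^2w)(1+w)^i-1\Bigr).
$$
This series counts primitive row-Fishburn matrices row by row from the bottom. Here $v$ marks the ones in the last column, $w$ marks the other ones, and $\alpha^2$ marks the nonzero diagonal cells. Substituting $v/(1-v)$ for $v$ and $w/(1-w)$ for $w$ completes the proof. ∎

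**Example.** In case S at $t=1$, equation (2) gives the following terms for primitive matrices of size 5 with zero corner:
$$
\alpha^3\beta^2v^2z+\alpha^2\beta^3v^2z+\alpha^4\beta^3vwz+\alpha^5\beta^5vwz.
$$
The primitive avoiding involutions of length 5 with no point of weight $x$ are $32154$, $21543$, $53241$ and $54321$. They have exactly these weights, in this order.
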